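\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\overline\Omega}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\iom}{\int_\Omega}
\newcommand{\iT}{\int_0^T\!\!\int_\Omega}
\newcommand{\itT}{\int_{t_0}^T\!\int_\Omega}
\newcommand{\hh}{\mathfrak h}

\begin{document}
\title{\bf Boundedness at the critical taxis exponent in doubly degenerate chemotaxis-consumption systems of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
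\maketitle

\begin{abstract}
We study the doubly degenerate nutrient taxis system
\[
\left\{
\begin{aligned}
&u_t=\na\cdot(u^{m-1}v\na u)-\chi\na\cdot(u^mv\na v)+\ell uv,\\
&v_t=\Delta v-uv,
\end{aligned}
\right.
\]
with $m\ge2$, $\chi>0$ and $\ell\ge0$, under no-flux boundary conditions in a smoothly bounded convex domain $\Om\subset\R^n$. Here the diffusive and the tactic flux are of the same order in $u$. The case $m=2$ is the model of Leyva, M\'alaga and Plaza, for which global solutions have been constructed in the literature only when $n\le3$.

For every $n\ge3$ we prove the existence of a global bounded solution in two situations:
\begin{itemize}
\item[(i)] the initial population is arbitrary and $\chi\|v_0\|_{L^\infty(\Om)}\le\frac{m^2-1}{m^2+3m+4}$, a threshold which depends neither on the dimension, nor on the domain, nor on $u_0$;
\item[(ii)] $\Om$ is a ball and the initial data are radially symmetric and of arbitrary size.
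\end{itemize}
These solutions are classical if $u_0>0$, and they converge exponentially to a steady state. The proof combines an inequality of Li--Yau type for the nutrient with an estimate for time translates of the largest values of $u$.

\smallskip
\noindent\textbf{AMS (2020) Subject Classification}: 35K65; 35B45; 35B40; 92C17
\end{abstract}

\section{Introduction}
Colonies of \textit{Bacillus subtilis} on nutrient-poor agar develop branched patterns. To describe them, Kawasaki et al.\ \cite{K} let the bacterial diffusivity be proportional both to the cell density $u$ and to the nutrient concentration $v$. Leyva, M\'alaga and Plaza \cite{LMP} added nutrient taxis, and arrived at the case $m=\alpha=2$ of
\begin{equation}\label{gen}
\left\{
\begin{aligned}
&u_t=\na\cdot(u^{m-1}v\na u)-\chi\na\cdot(u^\alpha v\na v)+\ell uv,\\
&v_t=\Delta v-uv.
\end{aligned}
\right.
\end{equation}
The value $\alpha=m$ is commonly called critical. At this value the flux equals $u^mv\na(\ln u-\chi v)$, so that diffusion does not gain on taxis when $u$ becomes large.

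Much of the existence theory for \eqref{gen} has been developed below this value. For $m=2$, Li \cite{Li} obtained weak solutions when $n=2$ and $1<\alpha<\frac32$, and when $n=3$ and $\frac76<\alpha<\frac{13}9$. The planar range was extended to $\alpha<2$ by Winkler \cite{W24} and by Wu \cite{Wu}, and the latter work treats all $m\in[1,4)$ for $n\le2$. Tran and Yang \cite{TY} found weak solutions for $\alpha<2$ when $n=3$. Le \cite{Le1} proved boundedness for $1\le\alpha<\frac52-\frac n4$ when $n\in\{3,4,5\}$.

The critical case $m=\alpha=2$ has been approached one dimension at a time. It was solved for $n=1$ in \cite{W21,LW}. For $n=2$ it was solved for small signals in \cite{W22} and for large data by Zhang and Li \cite{ZL}; see \cite{ZL2} for general $m$. For $n=3$, Winkler and Wu treated signals which are small in dependence on $u_0$ (see the account in \cite{W26}), and Le \cite{Le2} recently removed this restriction. The argument in \cite{Le2} starts from the mass bound and controls $\iom u^2v$ by an interpolation inequality for $\iom u^{1+4/n}v$, which requires $n<4$. We know of no published result on global solvability in the critical case for $n\ge4$.

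In this paper we develop an argument in which the dimension plays no role. We consider
\begin{equation}\label{s}
\left\{
\begin{aligned}
&u_t=\na\cdot(u^{m-1}v\na u)-\chi\na\cdot(u^mv\na v)+\ell uv,&&x\in\Om,\ t>0,\\
&v_t=\Delta v-uv,&&x\in\Om,\ t>0,\\
&(u^{m-1}v\na u-\chi u^mv\na v)\cdot\nu=\na v\cdot\nu=0,&&x\in\p\Om,\ t>0,\\
&u(x,0)=u_0(x),\quad v(x,0)=v_0(x),&&x\in\Om,
\end{aligned}
\right.
\end{equation}
with $m\ge2$, $\chi>0$ and $\ell\ge0$. The initial data are supposed to satisfy
\begin{equation}\label{data}
u_0,v_0\in W^{1,\infty}(\Om),\qquad u_0\ge0,\quad u_0\not\equiv0,\qquad v_0>0\ \text{ in }\bOm,
\end{equation}
and $K$ will denote any number such that
\begin{equation}\label{K}
\|u_0\|_{W^{1,\infty}(\Om)}+\|v_0\|_{W^{1,\infty}(\Om)}+\Big\|\frac1{v_0}\Big\|_{L^\infty(\Om)}+\Big(\iom u_0\Big)^{-1}\le K .
\end{equation}
We use the following solution concept, which is that of \cite{Wu} with additional regularity.

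\begin{Definition}\label{de}
A pair of nonnegative functions $u\in C^0(\bOm\times[0,\infty))$ and $v\in L^\infty_{loc}([0,\infty);W^{1,\infty}(\Om))$ is a global weak solution of \eqref{s} if
\begin{align*}
-\int_0^\infty\!\!\iom u\varphi_t-\iom u_0\varphi(\cdot,0)
&=\int_0^\infty\!\!\iom\Big\{\frac{u^m}m(\na v\cdot\na\varphi+v\Delta\varphi)+\chi u^mv\na v\cdot\na\varphi+\ell uv\varphi\Big\},\\
\int_0^\infty\!\!\iom v\varphi_t+\iom v_0\varphi(\cdot,0)&=\int_0^\infty\!\!\iom\big\{\na v\cdot\na\varphi+uv\varphi\big\}
\end{align*}
for all $\varphi\in C_0^\infty(\bOm\times[0,\infty))$, where in the first identity $\p_\nu\varphi=0$ on $\p\Om$ is required.
\end{Definition}

Our first result concerns nutrient-poor environments, which are those the model was designed for. The population may be arbitrarily large.

\begin{Theorem}\label{th1}
Let $n\ge3$, let $\Om\subset\R^n$ be a bounded convex domain with smooth boundary, and let $m\ge2$, $\chi>0$ and $\ell\ge0$. Suppose that \eqref{data} and \eqref{K} hold, and that
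\begin{equation}\label{small}
\chi\|v_0\|_{L^\infty(\Om)}\le\frac{m^2-1}{m^2+3m+4}.
\end{equation}
Then \eqref{s} has a global weak solution $(u,v)$ such that $v$ is positive and belongs to $C^{2,1}(\bOm\times(0,\infty))$, and such that
\begin{equation}\label{bound}
\|u(\cdot,t)\|_{L^\infty(\Om)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}\le C(K)\qquad\text{for all }t>0.
\end{equation}
If $u_0>0$ in $\bOm$, then $(u,v)$ is a positive classical solution.
\end{Theorem}

\begin{Remark}
For $m=2$, condition \eqref{small} reads $\chi\|v_0\|_{L^\infty(\Om)}\le\frac3{14}$. It may be compared with Tao's condition $\chi\|v_0\|_{L^\infty(\Om)}\le\frac1{6(n+1)}$ for the non-degenerate chemotaxis-consumption system \cite{T}, which has recently been removed in \cite{SWY}. Unlike that condition, \eqref{small} does not deteriorate as $n$ grows.
\end{Remark}

For radial solutions no smallness is needed.

\begin{Theorem}\label{th2}
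Let $n\ge3$, $R>0$ and $\Om=B_R(0)\subset\R^n$, and let $m\ge2$, $\chi>0$ and $\ell\ge0$. Then all conclusions of Theorem \ref{th1} hold for arbitrary radially symmetric data satisfying \eqref{data} and \eqref{K}.
\end{Theorem}

\begin{Corollary}\label{cor}
For the solutions from Theorems \ref{th1} and \ref{th2} there exist $u_\infty\in C^0(\bOm)$ and positive constants $c(K)$ and $C(K)$ such that for all $t>0$,
\[
\max_{\bOm}v(\cdot,t)\le C(K)\min_{\bOm}v(\cdot,t)
\quad\text{and}\quad
\|u(\cdot,t)-u_\infty\|_{L^\infty(\Om)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}\le C(K)e^{-c(K)t}.
\]
\end{Corollary}

\begin{Remark}
We do not settle the case in which $n\ge4$ and the data are neither radial nor subject to \eqref{small}. These two hypotheses are used only to obtain Lemma \ref{leFK}. Every other step of the boundedness proof is valid for arbitrary data.
\end{Remark}

Let us describe the approach. Let $U$ be the maximum of $u$ up to some time, and suppose that $U$ is large. The function $w=ue^{-\chi v}$ solves a diffusion equation without drift, with a source proportional to $-wv_t$. Thus $w$ can grow only where nutrient is consumed. The set in which $w$ is comparable to $U$ has measure $O(U^{-1})$, so one expects diffusion to empty it long before such growth takes effect. This may fail for one reason: the set could be enclosed by a wall in which $v$, and hence the diffusivity, is almost zero.

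We exclude such enclosures by one-sided estimates for $v$. Our main observation is that
\[
X=\Delta v-\frac{|\na v|^2}{2v}-\lambda|\na v|^2
\]
satisfies a parabolic inequality whose only term containing $\Delta u$ is $-\na\cdot(v\na u)$. By the first equation in \eqref{s}, this term is essentially the time derivative of a function of size $\ln U$. Under \eqref{small} it follows that the negative part of $\Delta v$ is, in high Lebesgue norms, smaller than any prescribed power of $U$ (Lemma \ref{leLY}). For radial solutions, a linear first-order version of this argument shows that $v_r\ge-C\ln^3U$ without any smallness (Lemma \ref{lerad}).

These estimates give a Poincar\'e inequality for $v\psi$, where $\psi$ is a truncation of $w$. However, the source term carries the weight $v$ rather than $v^2$. We close this gap by estimating time translates of $\psi$ on the scale $U^{-1}$ (Lemmas \ref{leen} and \ref{lecons}). As a result, the nutrient consumed in a superlevel set of $w$ drops by a power of $U$ whenever the level is raised. After finitely many steps, De Giorgi's iteration applies (Lemma \ref{leU}).

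Several ingredients are borrowed. The quantity $X$ is modelled on the estimates of Aronson and B\'enilan \cite{AB} and of Li and Yau \cite{LY}. Testing with time differences goes back to Alt and Luckhaus \cite{AL}. The functionals $\iom v^{1-p}|\na v|^p$ are due to Winkler \cite{W22b}, as is the change of time variable behind Corollary \ref{cor} \cite{W21}. Diffusion and taxis are also treated jointly, through $\na u-\chi u\na v$, in \cite{Le2}.

\section{Some preliminaries}
Throughout, $n\ge3$, the domain $\Om$ is bounded, smooth and convex, and \eqref{data} and \eqref{K} hold. The letters $c$ and $C$ denote positive constants which depend only on $\Om,m,\chi,\ell$ and $K$, and on an exponent $q$ where one is present. We write $s_\pm=\max\{\pm s,0\}$.

For $\e\in(0,1)$ we consider \eqref{s} with $u_0$ replaced by $u_0+\e$. If $u_0>0$ in $\bOm$, we also admit $\e=0$. We shall use the H\"older estimate of Porzio and Vespri \cite{PV} in the following form.

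\begin{itemize}
\item[(H)] Let $z\ge0$ be a bounded solution of $z_t=\na\cdot(b_1z^{m-1}\na z+z^mb_2)+b_3$ with no-flux boundary conditions and Lipschitz initial data. Suppose that $b_1$, $1/b_1$, $b_2$ and $b_3$ are bounded. Then $z$ is H\"older continuous up to the parabolic boundary, with exponent and norm controlled by these bounds.
\end{itemize}

\begin{Lemma}\label{leloc}
For each such $\e$ there exist $T_{\max,\e}\in(0,\infty]$ and a positive classical solution $(u_\e,v_\e)$, which is continuous in $\bOm\times[0,T_{\max,\e})$ and smooth in $\bOm\times(0,T_{\max,\e})$. It is radial if $\Om$ and the data are. If $T_{\max,\e}<\infty$, then $u_\e$ is unbounded. Moreover,
\begin{equation}\label{basic}
v_\e\le\|v_0\|_{L^\infty(\Om)},\qquad \frac1K\le\iom u_\e\le C\qquad\text{and}\qquad\int_0^{T_{\max,\e}}\!\!\iom u_\e v_\e\le C.
\end{equation}
\end{Lemma}
\begin{proof}
Amann's theory \cite{A} gives a unique maximal smooth solution. The extensibility criterion is obtained as in \cite[Lemma 2.1]{Wu}, and we recall the steps. If $u_\e$ is bounded on a finite interval, then $v_\e$ is bounded from below and $\na v_\e$ is bounded. By (H) and Schauder theory \cite{LSU}, $\Delta v_\e$ is bounded away from $t=0$. A comparison argument then bounds $u_\e$ from below. Hence the system is uniformly parabolic, and regularity theory allows the solution to be continued. Finally, \eqref{basic} follows from the maximum principle and from integrating both equations.
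\end{proof}

\begin{Lemma}\label{leinit}
There is $t_0=t_0(K)\in(0,\frac12)$ such that $T_{\max,\e}>2t_0$,
\[
u_\e\le K+2\ \text{ in }\Om\times(0,2t_0),\qquad v_\e(\cdot,t_0)\ge c\qquad\text{and}\qquad\|v_\e(\cdot,t_0)\|_{C^2(\bOm)}\le C .
\]
\end{Lemma}
\begin{proof}
As long as $t\le1$ and $u_\e\le K+2$, we have $v_\e\ge c$ and $|\na v_\e|\le C$. For $k\ge K+1$ this gives
\[
\frac d{dt}\iom(u_\e-k)_+^2+c\iom|\na(u_\e-k)_+|^2\le C\,|\{u_\e(\cdot,t)>k\}| .
\]
De Giorgi's iteration \cite[Chapter II]{LSU} yields $u_\e\le K+1+Ct^{1/(n+2)}$, which determines $t_0$. The $C^2$ bound follows from (H) and Schauder theory.
\end{proof}

From here until the end of Section 4, we drop the index $\e$ and move the origin of time to $t_0$. Thus $(u,v)$ is smooth up to $t=0$, the functions $1/v(\cdot,0)$, $\na v(\cdot,0)$ and $D^2v(\cdot,0)$ are bounded by $C$, and $u\le K+2$ for $t\le t_0$. We fix any $T>t_0$ below the maximal existence time and put
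\begin{equation}\label{U}
U:=\max_{\bOm\times[0,T]}u,\qquad L:=\ln U .
\end{equation}
Our aim is to show that $U\le C$. We may therefore assume that $U$ exceeds any given constant, and in particular that $L\ge1$ and $2/U\le t_0$.

By convexity, $\p_\nu|\na v|^2\le0$ on $\p\Om$. Convexity also gives the Li--Yau inequality \cite[Theorem 1.1]{LY}: every positive solution $h$ of the Neumann heat equation in $\Om\times(0,\infty)$ satisfies
\begin{equation}\label{LY}
\frac{|\na h|^2}h-h_t\le\frac n{2t}\,h .
\end{equation}

\begin{Lemma}\label{lev}
The following properties hold.
\begin{itemize}
\item[(i)] $v(x,s)\le Cv(x,t)$ whenever $t_0\le t\le T$ and $t-\frac1U\le s\le t$.
\item[(ii)] $|\na v|\le CU$ in $\Om\times(0,T)$.
\item[(iii)] $v(\cdot,t)\le\frac1U$ whenever $U^2\le t\le T$.
\item[(iv)] For $q\ge2$ and every measurable $E\subset\Om\times(0,T)$,
\[
\iint_E\frac{|\na v|^2}v\le C\Big(U\iint_Ev\Big)^{1-\frac1q}.
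\]
\end{itemize}
\end{Lemma}
\begin{proof}
(i) Let $t_1=t-\frac2U$ and $h(\cdot,s)=e^{(s-t_1)\Delta}v(\cdot,t_1)$, where $e^{s\Delta}$ is the Neumann heat semigroup. By comparison, $e^{-2}h\le v\le h$ on $[t_1,t]$. By \eqref{LY}, the function $(s-t_1)^{n/2}h(x,s)$ is nondecreasing in $s$. Hence $v(x,s)\le2^{n/2}e^2v(x,t)$.

(ii) Apply the usual gradient estimates for $e^{s\Delta}$ to $v_t=(\Delta-1)v+(1-u)v$.

(iii) Let $\bar v$ be the spatial mean of $v$. Then $\bar v^2\iom u\le2\iom uv^2+2U\iom(v-\bar v)^2$. By \eqref{basic} and Poincar\'e's inequality,
\[
\iom v^2\le CU\Big(\iom|\na v|^2+\iom uv^2\Big)=-\frac{CU}2\,\frac d{dt}\iom v^2 .
\]
Thus $\|v(\cdot,t)\|_{L^\infty(\Om)}\le C\|v(\cdot,t-1)\|_{L^2(\Om)}\le Ce^{-ct/U}$ for $t\ge1$. This proves the claim when $U$ is large.

(iv) In convex domains of any dimension, and for $p\ge2$, one has
\[
\frac d{dt}\iom\frac{|\na v|^p}{v^{p-1}}+c(p)\iom\frac{|\na v|^{p+2}}{v^{p+1}}\le C(p)\iom u^{\frac{p+2}2}v .
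\]
This follows from \cite[Lemmas 3.3 and 3.4]{W22b}; the computation is carried out in \cite[Lemma 2.3]{Wu}. With $p=2q-2$ and \eqref{basic} we obtain $\iT v|\na\ln v|^{2q}\le CU^{q-1}$. Now apply H\"older's inequality with respect to the measure $v\,dx\,dt$.
\end{proof}

We next estimate some heat potentials. Let $G$ be the Neumann heat kernel of $\Om$. For a function $g$ and a vector field $F$, let
\begin{align*}
(\mathcal Sg)(x,t)&:=\int_0^te^{-s}\iom G(s,x,y)\,g(y,t-s)\,dy\,ds,\\
(\mathcal S\na\!\cdot\! F)(x,t)&:=-\int_0^te^{-s}\iom\na_yG(s,x,y)\cdot F(y,t-s)\,dy\,ds .
\end{align*}
These are the weak solutions of $W_t-\Delta W+W=g$ and of $W_t-\Delta W+W=\na\cdot F$, with zero initial data and natural boundary conditions. We also set
\begin{equation}\label{hH}
\hh:=1+uv+\frac{|\na v|^2}v\qquad\text{and}\qquad H:=-v\ln v-Lv .
\end{equation}
Note that $|H|\le CL$ and $|\na v|+|\na v|^2\le C\hh$.

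\begin{Lemma}\label{lepot}
In $\Om\times(0,T)$ we have
\begin{equation}\label{hle}
\hh\le H_t-\Delta H+2\qquad\text{and}\qquad0\le\mathcal S\hh\le CL .
\end{equation}
Moreover, $|\mathcal S\na\!\cdot\! F|\le CL$ whenever $|F|\le1+|\na v|$.
\end{Lemma}
\begin{proof}
A direct computation gives
\[
H_t-\Delta H=\frac{|\na v|^2}v+uv+uv\ln(Uv).
\]
Here $uv\ln(Uv)\ge-1$, because $u\le U$. This proves the first inequality. The second follows from it by comparison, since $\p_\nu H=0$ and $|H|\le CL$.

Integrating \eqref{LY} for $h=G(\cdot,x,\cdot)$ shows that $\iom|\na_yG|^2/G\,dy\le\frac n{2s}$. Therefore
\[
|\mathcal S\na\!\cdot\! F|(x,t)\le\int_0^te^{-s}\Big(\frac n{2s}\Big)^{\frac12}\Big(\iom G(s,x,y)|F(y,t-s)|^2dy\Big)^{\frac12}ds .
\]
The range $s\le U^{-2}$ contributes at most $C$, by Lemma \ref{lev}(ii). By the Cauchy--Schwarz inequality, the remaining range contributes at most $CL^{1/2}(\mathcal S\hh)^{1/2}\le CL$.
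\end{proof}

\section{One-sided estimates for the nutrient}
Both estimates of this section use the functions
\[
\gamma(s):=\begin{cases}1+\frac{m-1}m(1-s^m),&0\le s\le1,\\[2pt] s^{1-m},&s>1,\end{cases}
\qquad\Gamma(s):=\int_0^s\gamma,\qquad\theta(s):=s^{m-1}\gamma(s),
\]
and $\kappa(s):=\int_1^s(1-\theta)$. Observe that $\gamma\in C^1([0,\infty))$, with
\begin{equation}\label{gam}
\gamma'(s)=-(m-1)\min\{s^{m-1},s^{-m}\}.
\end{equation}
For $s\ge1$ we have $\theta(s)=1$ and $\kappa(s)=0$, so $\theta$ and $\kappa$ are bounded. Since $m\ge2$, we also have $0\le\Gamma\le CL$ on $[0,U]$.

\subsection{An inequality of Li--Yau type}

\begin{Lemma}\label{leLY}
Assume \eqref{small}, and let $T_1:=\min\{T,U^2\}$. Then for each $q\ge2$,
\[
\int_0^{T_1}\!\!\iom(\Delta v)_-^q\le CU^4 .
\]
\end{Lemma}
The point of this lemma is that the exponent of $U$ does not depend on $q$.
\begin{proof}
Let
\[
\lambda:=\Big(\frac m2+2\Big)\chi,\qquad X:=\Delta v-\frac{|\na v|^2}{2v}-\lambda|\na v|^2,\qquad\mathcal H:=\p_t-\Delta+u .
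\]

\emph{Step 1: a differential inequality for $X$.} From $\mathcal Hv=0$ and Bochner's formula we obtain
\begin{align*}
\mathcal H\Delta v&=-v\Delta u-2\na u\cdot\na v,\\
\mathcal H\frac{|\na v|^2}v&=-2v|D^2\ln v|^2-2\na u\cdot\na v,\\
\mathcal H|\na v|^2&=-2|D^2v|^2-u|\na v|^2-2v\na u\cdot\na v .
\end{align*}
Consequently,
\begin{equation}\label{HX}
\mathcal HX=-\na\cdot(v\na u)+v|D^2\ln v|^2+2\lambda|D^2v|^2+\lambda u|\na v|^2+2\lambda v\na u\cdot\na v .
\end{equation}
In the rest of this proof, $\gamma,\Gamma,\theta$ and $\kappa$ are evaluated at $u$. Multiplying the first equation in \eqref{s} by $\gamma$ gives
\begin{equation}\label{Gt}
\Gamma_t\ge\na\cdot(\theta v\na u)+|\gamma'|u^{m-1}v|\na u|^2-\chi\theta u\big(v\Delta v+|\na v|^2\big)-m\chi\theta v\na u\cdot\na v .
\end{equation}
We add \eqref{HX} and \eqref{Gt}, and then add $\chi\theta uvX$ to both sides. Since $(1-\theta)\na u=\na\kappa$ and $2\lambda-m\chi=4\chi$, we arrive at
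\begin{equation}\label{sum}
\mathcal HX+\chi\theta uvX+\Gamma_t+\na\cdot(v\na\kappa)\ge v|D^2\ln v|^2+2\lambda|D^2v|^2+2\lambda v\na\kappa\cdot\na v+Q,
\end{equation}
where
\[
Q:=|\gamma'|u^{m-1}v|\na u|^2+4\chi\theta v\na u\cdot\na v+\Big\{\lambda-\chi\theta\Big(\frac32+\lambda v\Big)\Big\}u|\na v|^2 .
\]
Where $u\ge1$, we have $\theta=1$ and $|\gamma'|u^{m-1}=\frac{m-1}u$. There Young's inequality shows that
\[
Q\ge\chi u|\na v|^2\Big\{\frac{m+1}2-\chi v\Big(\frac m2+2+\frac4{m-1}\Big)\Big\}\ge0,
\]
the last inequality being a consequence of \eqref{small} and \eqref{basic}. Where $u\le1$, we have $\theta^2/(|\gamma'|u^{m-1})=\gamma^2/(m-1)\le C$ by \eqref{gam}. There Young's inequality gives $Q\ge-C|\na v|^2$.

The terms containing $\kappa$ can be rewritten as
\begin{align*}
\na\cdot(v\na\kappa)&=\Delta(v\kappa)-\na\cdot(\kappa\na v),\\
v\na\kappa\cdot\na v&=\na\cdot(\kappa v\na v)-\kappa v\Delta v-\kappa|\na v|^2 .
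\end{align*}
Moreover, $|D^2v|^2-\kappa v\Delta v\ge-C$, and
\[
X=v\Delta\ln v+\frac{|\na v|^2}{2v}-\lambda|\na v|^2\ge-v|D^2\ln v|^2-C\hh .
\]
We add the last inequality to \eqref{sum}. With $\sigma:=u(1+\chi\theta v)\in[0,CU]$ and $F:=\kappa(1+2\lambda v)\na v$, we obtain
\begin{equation}\label{Xineq}
X_t-\Delta X+X+\sigma X\ge g:=-\Gamma_t-\Delta(v\kappa)+\na\cdot F-C\hh .
\end{equation}
On $\p\Om$ we have $\p_\nu u=\p_\nu v=0$. Hence $\p_\nu\Delta v=\p_\nu(v_t+uv)=0$ there, and convexity yields $\p_\nu X\ge0$. Likewise, $\p_\nu(v\kappa)=0$ and $F\cdot\nu=0$ on $\p\Om$.

\emph{Step 2: the potential of $g$.} By these boundary conditions, $Y:=\mathcal Sg$ equals
\[
Y=-\p_t\mathcal S\Gamma+e^{t(\Delta-1)}\Gamma(u(\cdot,0))-\Delta\mathcal S(v\kappa)+\mathcal S\na\!\cdot\! F-C\mathcal S\hh .
\]
By maximal regularity \cite{HP}, the operators $\p_t\mathcal S$ and $\Delta\mathcal S$ are bounded in $L^q(\Om\times(0,T_1))$, with norms independent of $T_1$. Since $0\le\Gamma\le CL$ and $|v\kappa|\le C$, Lemma \ref{lepot} now gives
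\begin{equation}\label{Yq}
\int_0^{T_1}\!\!\iom|Y|^q\le CL^qU^2 .
\end{equation}

\emph{Step 3: conclusion.} The function $Z:=X-Y$ satisfies
\[
Z_t-\Delta Z+Z+\sigma Z\ge-\sigma Y,\qquad\p_\nu Z\ge0,\qquad|Z(\cdot,0)|\le C .
\]
Testing by $Z_-^{q-1}$ shows that
\[
\frac1q\frac d{dt}\iom Z_-^q+\iom(1+\sigma)Z_-^q\le\iom\sigma|Y|Z_-^{q-1}\le\iom\sigma Z_-^q+CU\iom|Y|^q .
\]
By \eqref{Yq}, it follows that $\int_0^{T_1}\!\iom Z_-^q\le CL^qU^3\le CU^4$. Since $\Delta v\ge X=Z+Y$, the lemma follows.
\end{proof}

\subsection{A pointwise bound for radial solutions}
In the radial case the flux through a sphere is determined by the change of the mass inside it. This allows us to work with $v_r$ instead of $\Delta v$, and no quadratic form has to be nonnegative.

\begin{Lemma}\label{lerad}
Let $\Om=B_R(0)$, and let the data be radially symmetric. Then, with $r=|x|$,
\[
v_r\ge-CL^3\qquad\text{in }\Om\times(0,T).
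\]
\end{Lemma}
\begin{proof}
Let $w:=ue^{-\chi v}\le U$ and $p:=v_r$. In this proof, $\gamma,\Gamma,\theta$ and $\kappa$ are evaluated at $w$. We have
\[
u_t=\na\cdot J+\ell uv\qquad\text{with}\qquad J:=ve^{m\chi v}w^{m-1}\na w .
\]
Differentiating the equation for $v$, we find that in $\Om\setminus\{0\}$,
\begin{equation}\label{peq}
p_t-\Delta p+\sigma p=-ve^{\chi v}w_r,\qquad\text{where }\ \sigma:=\frac{n-1}{r^2}+u(1+\chi v).
\end{equation}

\emph{Step 1: an upper bound for the right-hand side of \eqref{peq}.} Let $\Gamma_*(s):=\Gamma(s)-s\gamma(s)$. Then $0\le\Gamma_*(w)\le CL$ and $\Gamma_*'(s)=s|\gamma'(s)|$. We compute
\begin{align*}
\p_t(e^{\chi v}\Gamma)&=\gamma u_t+\chi e^{\chi v}\Gamma_*v_t\\
&\ge\na\cdot\big(\gamma J+\chi e^{\chi v}\Gamma_*\na v\big)+|\gamma'|vw^{m-1}|\na w|^2-\chi e^{\chi v}|\gamma'|w\na w\cdot\na v-CL\hh .
\end{align*}
By \eqref{gam}, the function $|\gamma'(s)|s^{3-m}$ is bounded. By Young's inequality, the two middle terms are therefore together at least $-C|\na v|^2/v$. Using \eqref{hle}, we find a constant $C_1$ such that
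\[
\p_t\big(e^{\chi v}\Gamma+C_1LH\big)\ge\na\cdot\big(\gamma J+\chi e^{\chi v}\Gamma_*\na v+C_1L\na H\big)-2C_1L .
\]
We integrate this over $B_r(0)$ and put
\[
Y(r,t):=r^{1-n}\int_0^r\rho^{n-1}\big(e^{\chi v}\Gamma+C_1LH\big)\,d\rho,\qquad\text{so that}\qquad|Y|+|Y_r|\le CL^2 .
\]
The radial component of $\gamma J$ is $ve^{m\chi v}\theta w_r$, and hence
\[
ve^{m\chi v}\theta w_r\le Y_t-C_1LH_r+CL\hh .
\]
Let $E:=e^{-(m-1)\chi v}$. We multiply the last inequality by $E$ and use
\[
ve^{\chi v}(1-\theta)w_r=(ve^{\chi v}\kappa)_r-\kappa\,(ve^{\chi v})_r .
\]
This gives
\begin{equation}\label{force}
ve^{\chi v}w_r\le EY_t-\phi_r+CL\hh,
\end{equation}
where
\[
\phi:=-C_1L\int_0^ve^{-(m-1)\chi s}(\ln s+1+L)\,ds-ve^{\chi v}\kappa\qquad\text{satisfies}\qquad|\phi|\le CL^2 .
\]

\emph{Step 2: comparison.} Let $Z:=p+EY$. By \eqref{peq} and \eqref{force},
\[
Z_t-\Delta Z+\sigma Z\ge YE_t-\Delta(EY)+\sigma EY+\phi_r-CL\hh .
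\]
Since $|E_t-\Delta E|\le C\hh$ and $|\na E|\le C\hh$, we have
\[
YE_t-\Delta(EY)\ge-\na\cdot(E\na Y)-CL^2\hh .
\]
Furthermore, $\phi_r=\na\cdot(\phi\frac xr)-\frac{n-1}r\phi$, where $\frac{n-1}r\le R\sigma$, and $|Z|\le CL^2\hh$. Therefore
\[
Z_t-\Delta Z+Z+\sigma Z\ge\na\cdot F-C_2L^2\hh-CL^2\sigma\qquad\text{in }(\Om\setminus\{0\})\times(0,T),
\]
in the weak sense, with a constant $C_2$ and with $F:=\phi\frac xr-E\na Y$. Note that $|F|\le CL^2$.

By Lemma \ref{lepot}, the function $W:=\mathcal S\na\!\cdot\! F-C_2L^2\mathcal S\hh$ satisfies $|W|\le CL^3$. If $C_3$ is large enough, then $\Xi:=Z-W+C_3L^3$ is a weak supersolution of $\Xi_t-\Delta\Xi+(1+\sigma)\Xi=0$ in $(\Om\setminus\{0\})\times(0,T)$. It is positive at $t=0$, and also near $r=0$ and near $r=R$, because $p$ vanishes at both of these radii. Testing by $\Xi_-$ shows that $\Xi\ge0$, and so $p\ge-CL^3$.
\end{proof}

\section{Uniform boundedness of $u$}
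We fix
\[
q:=8n(n+1),\qquad\vartheta:=1-\frac1q,\qquad k_*:=\frac18e^{-\chi K},\qquad y:=\frac{ue^{-\chi v}}U .
\]
By \eqref{U} and \eqref{basic},
\begin{equation}\label{ymax}
8k_*\le\max_{\bOm\times[0,T]}y\le1 .
\end{equation}
For a level $k\in[2k_*,4k_*]$ we define
\[
\psi:=(y-k)_+,\qquad A(t):=\{x\in\Om:\ y(x,t)>k\},\qquad a=a(k):=U\int_0^T\!\!\int_{A(t)}v .
\]
The constants below do not depend on $k$. In $A(t)$ we have $u\ge2k_*U$. Hence \eqref{basic} implies
\begin{equation}\label{Aa}
|A(t)|\le\frac CU\qquad\text{and}\qquad a\le C .
\end{equation}
In particular $a\le Ca^\vartheta$. Since $U$ is large, $\psi$ vanishes for $t\le t_0$. We also abbreviate
\[
D(t):=U^{m-1}\iom v|\na\psi|^2\qquad\text{and}\qquad S(t):=\int_{A(t)}\Big(Uv+\frac{|\na v|^2}v\Big).
\]
By Lemma \ref{lev}(iv),
\begin{equation}\label{S}
\int_0^TS(t)\,dt\le Ca^\vartheta .
\end{equation}

\subsection{Some estimates for truncations}
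The two lemmas of this subsection hold for arbitrary initial data.

\begin{Lemma}\label{leen}
We have
\begin{equation}\label{en}
\sup_{t\in(0,T)}\iom\psi^2+U^{m-1}\iT v|\na\psi|^2\le Ca^\vartheta,
\end{equation}
and for all $\delta\in(0,\frac1U]$,
\begin{equation}\label{disp}
U\itT\big|\psi^2(x,t)-\psi^2(x,t-\delta)\big|^2dx\,dt\le Ca^\vartheta .
\end{equation}
\end{Lemma}
\begin{proof}
Let $b:=\chi e^{\chi v}\psi(\psi+2k)$. Then
\[
\p_t(e^{\chi v}\psi^2)=\frac2U\psi u_t-bv_t,\qquad\frac{u_t}U=U^{m-1}\na\cdot\big(ve^{m\chi v}y^{m-1}\na y\big)+\ell\frac uUv .
\]
Hence for each $\varphi\in W^{1,\infty}(\Om)$,
\begin{align}
\frac d{dt}\iom e^{\chi v}\psi^2\varphi
&=-2U^{m-1}\iom ve^{m\chi v}y^{m-1}\na\psi\cdot(\varphi\na\psi+\psi\na\varphi)\nonumber\\
&\quad+\iom\na v\cdot\na(b\varphi)+\iom\Big(buv+2\ell\frac uUv\psi\Big)\varphi .\label{id}
\end{align}
Here $b$ vanishes outside $A(t)$, and in $A(t)$ we have $0\le b\le C$ and $|\na b|\le C(|\na\psi|+|\na v|)$. For $\varphi=1$, Young's inequality therefore gives
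\[
\frac d{dt}\iom e^{\chi v}\psi^2+cD\le CS .
\]
Together with \eqref{S}, this proves \eqref{en}.

Next fix $t\in(t_0,T)$, and use \eqref{id} at times $s\in(t-\delta,t)$ with $\varphi=\psi^2(\cdot,t)$. By Lemma \ref{lev}(i),
\[
U^{m-1}\iom v(\cdot,s)|\na\varphi|^2\le CD(t).
\]
Hence the right-hand side of \eqref{id} is at most $C(D(s)+S(s)+D(t))$. We integrate over $s$ and then over $t$. By \eqref{S} and \eqref{en},
\[
\itT\big\{(e^{\chi v}\psi^2)(t)-(e^{\chi v}\psi^2)(t-\delta)\big\}\psi^2(t)\le C\delta a^\vartheta .
\]
Since $\iT(e^{\chi v}-1)\psi^2\le Ca/U$, we may omit the factors $e^{\chi v}$ and obtain
\[
\itT\big\{\psi^2(t)-\psi^2(t-\delta)\big\}\psi^2(t)\le\frac{Ca^\vartheta}U .
\]
Twice the integrand equals $|\psi^2(t)-\psi^2(t-\delta)|^2+\psi^4(t)-\psi^4(t-\delta)$. The last difference has the integral $\int_{T-\delta}^T\iom\psi^4\ge0$. This proves \eqref{disp}.
\end{proof}

We now use the consumption term to pass from the weight $v$ to the weight $v^2$. Let
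\[
\mathcal B:=U\iT v^2\psi^2 .
\]

\begin{Lemma}\label{lecons}
We have
\[
U\iT v\psi^4\le C\mathcal B^{\frac12}a^{\frac\vartheta2}+CU^{-\frac12}a^\vartheta .
\]
\end{Lemma}
\begin{proof}
For $\delta\in(0,\frac1U]$ and $t\ge t_0$, Lemma \ref{lev}(i) shows that
\[
v(t-\delta)\big|\psi^4(t)-\psi^4(t-\delta)\big|\le C\big\{(v\psi)(t)+(v\psi)(t-\delta)\big\}\big|\psi^2(t)-\psi^2(t-\delta)\big| .
\]
By the Cauchy--Schwarz inequality and \eqref{disp}, it follows that
\begin{equation}\label{R}
\mathcal R:=\sup_{0<\delta\le1/U}U\itT v(t-\delta)\big|\psi^4(t)-\psi^4(t-\delta)\big|\le C\mathcal B^{\frac12}a^{\frac\vartheta2}.
\end{equation}
Fix $t\in(t_0,T)$ and test the equation for $v$ on $(t-\frac1U,t)$ by $\psi^4(\cdot,t)$. This gives
\begin{align}
\int_{t-1/U}^t\iom(uv)(s)\,\psi^4(t)\,ds
&=\iom\big\{v(t-\tfrac1U)-v(t)\big\}\psi^4(t)\nonumber\\
&\quad-\int_{t-1/U}^t\iom\na v(s)\cdot\na\psi^4(t)\,ds .\label{test}
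\end{align}
We multiply \eqref{test} by $U$, integrate over $t\in(t_0,T)$, and consider the three resulting terms.

On the left, replacing $\psi^4(t)$ by $\psi^4(s)$ causes an error of at most $\mathcal R$, because $u\le U$. Since $u\ge2k_*U$ wherever $\psi>0$, the left-hand side is at least
\[
2k_*U\int_0^{T-1/U}\!\!\iom v\psi^4-\mathcal R .
\]
The first term on the right is at most
\[
\mathcal R+U\itT\big\{(v\psi^4)(t-\tfrac1U)-(v\psi^4)(t)\big\}\le\mathcal R .
\]
By Lemma \ref{lev}(i), the second term on the right is at most
\[
C\Big(\iT v|\na\psi|^2\Big)^{\frac12}\sup_{0<\delta\le1/U}\Big(\int_{t_0}^T\!\int_{A(t)}\frac{|\na v|^2}v(x,t-\delta)\,dx\,dt\Big)^{\frac12}.
\]
The same lemma shows that $U\int_{t_0}^T\int_{A(t)}v(x,t-\delta)\,dx\,dt\le Ca$. By Lemma \ref{lev}(iv) and \eqref{en}, the product above is therefore at most $CU^{\frac{1-m}2}a^\vartheta\le CU^{-\frac12}a^\vartheta$.

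It remains to cover the last time interval. By \eqref{en},
\[
U\int_{T-1/U}^T\iom v\psi^4\le\mathcal B^{\frac12}\Big(\sup_{t\in(0,T)}\iom\psi^2\Big)^{\frac12}\le C\mathcal B^{\frac12}a^{\frac\vartheta2}.
\]
Combining these estimates with \eqref{R} proves the lemma.
\end{proof}

\subsection{A weighted Poincar\'e inequality}
This is the only place where the results of Section 3 are used.

\begin{Lemma}\label{leFK}
Under the hypotheses of either Theorem \ref{th1} or Theorem \ref{th2},
\[
\mathcal B\le CU^{-\frac1{2n}}a^\vartheta .
\]
\end{Lemma}
\begin{proof}
Since $m\ge2$, \eqref{en} implies
\begin{equation}\label{grad}
U\iT v^2|\na\psi|^2+U\iT v^2\psi|\na\psi|\le Ca^\vartheta .
\end{equation}

\noindent\textbf{Case 1: \eqref{small} holds.} The function $v\psi$ vanishes outside a set of measure at most $C/U$. As $U$ is large, the inequalities of H\"older and Sobolev give
\[
\iom v^2\psi^2\le CU^{-\frac2n}\iom|\na(v\psi)|^2=CU^{-\frac2n}\Big\{\iom v^2|\na\psi|^2-\iom v\psi^2\Delta v\Big\}.
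\]
By H\"older's inequality and Lemma \ref{leLY},
\[
U\int_0^{T_1}\!\!\int_{A(t)}v(\Delta v)_-\le CU\cdot U^{\frac4q}\Big(\frac aU\Big)^\vartheta=CU^{\frac5q}a^\vartheta .
\]
The times $t\in(T_1,T)$ contribute at most $a/U$ to $\mathcal B$, by Lemma \ref{lev}(iii). Together with \eqref{grad}, this yields $\mathcal B\le CU^{\frac5q-\frac2n}a^\vartheta$. The claim follows because $q\ge5n$.

\medskip
\noindent\textbf{Case 2: the solution is radial.} Fix $t$, and let $g:=v\psi$. Consider a maximal interval of radii on which $g>0$, with endpoints $r_1<r_2$. By \eqref{Aa}, we have $r_2^n-r_1^n\le C/U$, and thus $r_2-r_1\le CU^{-1/n}$.

If $g(r_2)=0$, then
\[
\int_{r_1}^{r_2}g^2r^{n-1}dr=-\frac2n\int_{r_1}^{r_2}gg_r\,(r^n-r_1^n)\,dr\le CU^{-\frac1n}\int_{r_1}^{r_2}g\,(g_r)_-\,r^{n-1}dr .
\]
Otherwise $r_2=R$, and then $r_1\ge R-C/U$ and $g(r_1)=0$. In this case
\[
\int_{r_1}^Rg^2r^{n-1}dr\le\frac CU\int_{r_1}^Rg\,|g_r|\,r^{n-1}dr .
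\]
We sum over all intervals and apply Lemma \ref{lerad} to obtain
\[
\iom v^2\psi^2\le CU^{-\frac1n}\iom\big(v^2\psi|\na\psi|+L^3v\psi^2\big)+\frac CU\int_{A(t)}v|\na v| .
\]
Since $v|\na v|\le CU^{-1/2}(Uv+|\na v|^2/v)$, it follows from \eqref{grad} and \eqref{S} that
\[
\mathcal B\le C\big(L^3U^{-\frac1n}+U^{-\frac12}\big)a^\vartheta\le CU^{-\frac1{2n}}a^\vartheta .\qedhere
\]
\end{proof}

\subsection{The $L^\infty$ bound}

\begin{Lemma}\label{leU}
Under the hypotheses of either Theorem \ref{th1} or Theorem \ref{th2}, we have $U\le C$.
\end{Lemma}
\begin{proof}
Let $2k_*\le k<k'\le4k_*$. In the set $\{y>k'\}$ we have $\psi\ge k'-k$. Hence Lemmas \ref{lecons} and \ref{leFK} imply
\begin{equation}\label{rec1}
a(k')\le C(k'-k)^{-4}\,U^{-\frac1{4n}}\,a(k)^\vartheta .
\end{equation}
We start from $a(2k_*)\le C$ and apply \eqref{rec1} $q$ times, with $k'-k=k_*/q$. Since
\[
1+\vartheta+\dots+\vartheta^{q-1}=q(1-\vartheta^q)\ge\frac q2=4n(n+1),
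\]
we obtain
\begin{equation}\label{start}
a(3k_*)\le CU^{-n-1}.
\end{equation}

Next we apply Sobolev's inequality to $\sqrt v\,\psi$. Together with H\"older's inequality, \eqref{en} and \eqref{S}, it yields
\begin{align*}
\iT v\psi^{2+\frac4n}
&\le C\Big(\sup_{t\in(0,T)}\iom\psi^2\Big)^{\frac2n}\iT\Big(v|\na\psi|^2+\psi^2\frac{|\na v|^2}v+v\psi^2\Big)\\
&\le Ca(k)^{\vartheta(1+\frac2n)} .
\end{align*}
As $q\ge n+2$, we have $\vartheta(1+\frac2n)\ge1+\frac1n$. In view of \eqref{Aa}, this shows that
\begin{equation}\label{rec2}
a(k')\le CU(k'-k)^{-2-\frac4n}\,a(k)^{1+\frac1n}.
\end{equation}
For $a_j:=a\big((4-2^{-j})k_*\big)$, inequality \eqref{rec2} gives $a_{j+1}\le CU\,16^j a_j^{1+1/n}$. By induction, $a_j\le16^{-nj}a_0$ for all $j$, provided that
\[
a_0\le(CU)^{-n}16^{-n^2}.
\]
By \eqref{start}, this condition is satisfied as soon as $U$ exceeds a suitable constant. In that case $a(4k_*)=0$. Since $v>0$, it follows that $y\le4k_*$ in $\Om\times(0,T)$, which contradicts \eqref{ymax}. Hence $U\le C$.
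\end{proof}

\section{Proof of Theorem \ref{th1} and Theorem \ref{th2}}
We return to the original time variable and restore the index $\e$. The constant in Lemma \ref{leU} depends neither on $T$ nor on $\e$. Hence Lemmas \ref{leloc}, \ref{leinit} and \ref{leU} show that
\begin{equation}\label{glob}
T_{\max,\e}=\infty\qquad\text{and}\qquad u_\e\le C\quad\text{in }\Om\times(0,\infty).
\end{equation}
The following consequence uses the change of time variable from \cite{W21}.

\begin{Lemma}\label{lelong}
Let $\omega_\e(t):=\iom v_\e(\cdot,t)$. Then
\begin{equation}\label{har}
c\,\omega_\e\le v_\e\le C\omega_\e,\qquad|\na v_\e|\le C\omega_\e\qquad\text{and}\qquad ce^{-Ct}\le\omega_\e(t)\le Ce^{-ct}
\end{equation}
in $\Om\times(0,\infty)$. Moreover, $u_\e$ is H\"older continuous in $\bOm\times[0,\infty)$ uniformly in $\e$, and
\begin{equation}\label{cauchy}
\|u_\e(\cdot,t')-u_\e(\cdot,t)\|_{L^\infty(\Om)}\le Ce^{-ct}\qquad\text{for all }t'>t>0 .
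\end{equation}
\end{Lemma}
\begin{proof}
For $t\le1$, the first two properties in \eqref{har} follow directly from \eqref{K} and \eqref{glob}. For $t\ge1$, comparison gives
\[
c\,e^\Delta v_\e(\cdot,t-1)\le v_\e(\cdot,t)\le e^\Delta v_\e(\cdot,t-1).
\]
The kernel $G(1,\cdot,\cdot)$ is bounded from above and below by positive constants. Hence $v_\e(\cdot,t)$, $\omega_\e(t)$ and $\omega_\e(t-1)$ are mutually comparable. The gradient bound then follows from the variation-of-constants formula on $(t-1,t)$. Next, $\omega_\e'=-\iom u_\e v_\e$ lies between $-C\omega_\e$ and $-c\omega_\e$, by \eqref{basic} and \eqref{glob}. This completes the proof of \eqref{har}.

The variable $\tau:=\int_0^t\omega_\e$ ranges over an interval whose length lies between $c$ and $C$. In this variable,
\[
\p_\tau u_\e=\na\cdot\Big(\frac{v_\e}{\omega_\e}u_\e^{m-1}\na u_\e-\chi u_\e^m\frac{v_\e}{\omega_\e}\na v_\e\Big)+\ell u_\e\frac{v_\e}{\omega_\e}.
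\]
By \eqref{glob} and \eqref{har}, property (H) applies. Thus $u_\e$ is H\"older continuous in $(x,\tau)$, uniformly in $\e$. Both remaining claims follow, because $\omega_\e\le C$ and $\int_t^\infty\omega_\e\le Ce^{-ct}$.
\end{proof}

\noindent\textbf{Proofs of Theorems \ref{th1} and \ref{th2} and of Corollary \ref{cor}.}
If $u_0>0$ in $\bOm$, we take $\e=0$. Then \eqref{glob} and Lemma \ref{lelong} provide a global positive classical solution satisfying \eqref{bound}.

In the general case we use Lemma \ref{lelong}, Schauder theory and the Arzel\`a--Ascoli theorem. They yield a sequence $\e_j\searrow0$ along which
\[
(u_\e,v_\e)\to(u,v)\ \text{ in }C^0_{loc}(\bOm\times[0,\infty))\qquad\text{and}\qquad v_\e\to v\ \text{ in }C^{2,1}_{loc}(\bOm\times(0,\infty)).
\]
Since $u_\e$, $v_\e$ and $\na v_\e$ are uniformly bounded, we may pass to the limit in both identities of Definition \ref{de}.

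In either case, the solution inherits \eqref{glob}, \eqref{har} and \eqref{cauchy}. These give the positivity of $v$, the bound \eqref{bound} and the Harnack inequality in Corollary \ref{cor}. They also show that $u(\cdot,t)$ has a uniform limit $u_\infty\in C^0(\bOm)$ as $t\to\infty$, and that the convergence takes place at the stated rate. \hfill$\Box$

{\small
\begin{thebibliography}{99}
\bibitem{AL} H. W. Alt, S. Luckhaus, Quasilinear elliptic-parabolic differential equations, Math. Z. 183 (1983), 311--341.
\bibitem{A} H. Amann, Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems, in: Function Spaces, Differential Operators and Nonlinear Analysis, Teubner, Stuttgart, 1993, 9--126.
\bibitem{AB} D. G. Aronson, Ph. B\'enilan, R\'egularit\'e des solutions de l'\'equation des milieux poreux dans $\R^N$, C. R. Acad. Sci. Paris S\'er. A-B 288 (1979), 103--105.
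\bibitem{HP} M. Hieber, J. Pr\"uss, Heat kernels and maximal $L^p$-$L^q$ estimates for parabolic evolution equations, Comm. Partial Differential Equations 22 (1997), 1647--1669.
\bibitem{K} K. Kawasaki, A. Mochizuki, M. Matsushita, T. Umeda, N. Shigesada, Modeling spatio-temporal patterns generated by \textit{Bacillus subtilis}, J. Theor. Biol. 188 (1997), 177--185.
\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov, N. N. Ural'ceva, Linear and Quasi-linear Equations of Parabolic Type, Amer. Math. Soc., Providence, 1968.
\bibitem{Le1} M. Le, $L^\infty$ bounds and asymptotic behavior in a doubly degenerate chemotaxis system below six dimensions, arXiv:2607.27949.
\bibitem{Le2} M. Le, Large-data global bounded solutions in a three-dimensional doubly degenerate nutrient-taxis system, arXiv:2612.47893.
\bibitem{LMP} J. F. Leyva, C. M\'alaga, R. G. Plaza, The effects of nutrient chemotaxis on bacterial aggregation patterns with non-linear degenerate cross diffusion, Physica A 392 (2013), 5644--5662.
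\bibitem{Li} G. Li, Large-data global existence in a higher-dimensional doubly degenerate nutrient system, J. Differential Equations 329 (2022), 318--347.
\bibitem{LW} G. Li, M. Winkler, Nonnegative solutions to a doubly degenerate nutrient taxis system, Commun. Pure Appl. Anal. 21 (2022), 687--704.
\bibitem{LY} P. Li, S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, Acta Math. 156 (1986), 153--201.
\bibitem{PV} M. M. Porzio, V. Vespri, H\"older estimates for local solutions of some doubly nonlinear degenerate parabolic equations, J. Differential Equations 103 (1993), 146--178.
\bibitem{SWY} F. Shi, W. Wang, G. Yang, Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension, arXiv:2612.03707.
\bibitem{T} Y. Tao, Boundedness in a chemotaxis model with oxygen consumption by bacteria, J. Math. Anal. Appl. 381 (2011), 521--529.
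\bibitem{TY} B.-N. Tran, J. Yang, Global weak solvability for doubly degenerate nutrient taxis system in physical dimension, arXiv:2508.03268.
\bibitem{W21} M. Winkler, Does spatial homogeneity ultimately prevail in nutrient taxis systems? A paradigm for structure support by rapid diffusion decay in an autonomous parabolic flow, Trans. Amer. Math. Soc. 374 (2021), 219--268.
\bibitem{W22} M. Winkler, Small-signal solutions of a two-dimensional doubly degenerate taxis system modeling bacterial motion in nutrient-poor environments, Nonlinear Anal. Real World Appl. 63 (2022), 103407.
\bibitem{W22b} M. Winkler, Approaching logarithmic singularities in quasilinear chemotaxis-consumption systems with signal-dependent sensitivities, Discrete Contin. Dyn. Syst. Ser. B 27 (2022), 6565--6587.
\bibitem{W24} M. Winkler, $L^\infty$ bounds in a two-dimensional doubly degenerate nutrient taxis system with general cross-diffusive flux, J. Differential Equations 400 (2024), 423--456.
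\bibitem{W26} M. Winkler, Uniqueness and large-time continuous dependence in a doubly degenerate nutrient taxis system, arXiv:2610.36117.
\bibitem{Wu} D. Wu, Refined existence theorems for doubly degenerate chemotaxis-consumption systems with large initial data, arXiv preprint, 2024.
\bibitem{ZL} Z. Zhang, Y. Li, Boundedness in a two-dimensional doubly degenerate nutrient taxis system, arXiv:2405.20637.
\bibitem{ZL2} Z. Zhang, Y. Li, Global boundedness for a two-dimensional doubly degenerate nutrient taxis system, arXiv:2411.01133.
\end{thebibliography}
}
\end{document}
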